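# Perfect simulation and finitary coding of infinite-range particle systems without a high-noise condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galves, Garcia and Löcherbach constructed a perfect sampler and a finitary coding for multicolour systems on $\mathbb Z^d$ in which an update reads a random ball of mean volume less than one. For translation-invariant systems we show that any finite mean volume suffices, provided the system is exponentially ergodic. Under a slightly higher moment, exponential ergodicity is equivalent to the existence of a finitary coupling from the past with exponential tails. For positive rates we also show that Dobrushin's condition alone suffices, with no moment assumption. The results hold in every dimension and use neither monotonicity nor reversibility.

## 1. Setting and results

Let $A$ be a set of $q<\infty$ colours and let $\Omega=A^{\mathbb Z^d}$. Write $|j|$ for the sup norm, $B_n=\{j:|j|\le n\}$, and $\|\cdot\|$ for total variation distance. Let $p(\cdot|\eta)$ be a probability on $A$ depending continuously on $\eta\in\Omega$. At rate one, each site $i$ takes a new colour with law $p(\cdot|\eta_{i+\cdot})$. Up to a time change, this is the translation-invariant case of the model in [1]. Put
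$$c_j=\sup\{\|p(\cdot|\eta)-p(\cdot|\zeta)\|:\eta=\zeta\text{ off }j\},\qquad \alpha=\sum_j c_j .$$
By continuity,
$$\|p(\cdot|\eta)-p(\cdot|\zeta)\|\le\sum_jc_j\mathbf 1\{\eta_j\ne\zeta_j\}.\tag{1}$$
All our hypotheses imply $\alpha<\infty$. The process then has a Feller semigroup $P_t$, which is the limit of the finite-volume dynamics [11, Section I.3].

For an invariant measure $\mu$, let
$$\Delta(L,t)=\sup_\eta\big\|P_t(\eta,\cdot)|_{B_L}-\mu|_{B_L}\big\| .$$
This is nondecreasing in $L$ and nonincreasing in $t$. The system is *exponentially ergodic* if $\Delta(L,t)\le CL^Ce^{-ct}$ for some $C,c>0$ and all $L\ge1$, $t\ge 0$.

A *range decomposition* is an identity $p=\sum_{k\ge-1}\lambda(k)p^{[k]}$. Here $\lambda$ is a probability, and the kernel $p^{[k]}$ reads only the $\ell^1$-ball $V(k)$, with $V(-1)=\emptyset$. Put $\bar\lambda=\sum_k|V(k)|\lambda(k)$. Since $c_j\le\lambda\{k:j\in V(k)\}$, we have $\alpha\le\bar\lambda$. We say that $(K_\gamma)$ holds if some range decomposition satisfies
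$$\sum_{k\ge0}k^{d+\gamma}\lambda(k)<\infty .$$
Thus $(K_0)$ means $\bar\lambda<\infty$, the condition used in [1] just to construct the process.

A *finitary factor* of an i.i.d. field is its image under a translation-equivariant map whose value at the origin is almost surely determined by a finite, random set of coordinates.

### Previous results

- **High noise.** Galves, Garcia and Löcherbach [1] obtain exponential ergodicity, perfect simulation and a finitary coding when $\bar\lambda<1$. The extensions [2, 3] keep a condition of this kind. Faipeur [9] gives coding-radius bounds for very-high-temperature Ising models with couplings $O(|j|^{-s})$, $s>2d$.
- **Monotone systems.** Finitary codings exist throughout the uniqueness regime, by van den Berg and Steif [4] and, for infinite range, Harel and Spinka [5].
- **Finite-range Gibbs measures.** Spinka [6] proves that exponential weak spatial mixing gives a finitary coding. This covers Dobrushin's condition for finite range.
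- **General exponentially ergodic dynamics.** Bérard [8] constructs a coupling from the past with exponential tails for one-dimensional nearest-neighbour probabilistic cellular automata (PCA) with positive rates. He leaves open dimensions $d\ge2$ and continuous time. He also leaves open whether $\mu$ itself has a finitary coding, even for $d=1$.

We use the following result of Meyerovitch and Spinka.

**Theorem MS** ([7, Theorem 1.1]). *If a finite-valued process $X$ on $\mathbb Z^d$ is a finitary factor of an i.i.d. process, then for every $\varepsilon>0$ it is a finitary factor of a finite-valued i.i.d. process of entropy at most $h(X)+\varepsilon$.*

### New results

A *finitary coupling from the past* (finitary CFTP) is a translation-equivariant coupling from the past in which each colour is certified by finitely many noise variables. Section 2 defines it, together with its coalescence time $\tau$.

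**Theorem A.** *Assume $(K_\gamma)$ for some $0\le\gamma<1$.*

1. *If $\Delta(L,CL^\gamma\log L)\to0$ as $L\to\infty$ for some $C$, then a finitary CFTP exists. In particular, it exists for every exponentially ergodic system with $\bar\lambda<\infty$.*
2. *If $\gamma>0$, the system is exponentially ergodic if and only if it has a finitary CFTP with $\mathbb Ee^{c\tau}<\infty$ for some $c>0$.*

*Both statements also hold for finite-range PCA on $\mathbb Z^d$.*

**Theorem B.** *Suppose that $\alpha<1$ and that the nonzero values of $p(a|\eta)$ are bounded away from zero, as is automatic when $p>0$. Then a finitary CFTP exists.*

**Corollary C.** *Under the hypotheses of Theorem A(1) or Theorem B, the invariant measure $\mu$ is unique and can be perfectly simulated. For every $\varepsilon>0$ it is a finitary factor of a finite-valued i.i.d. process of entropy at most $h(\mu)+\varepsilon$. This applies to the Gibbs measure of every translation-invariant, absolutely summable interaction satisfying Dobrushin's uniqueness condition.*

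Theorem A contains the translation-invariant case of [1], because $\bar\lambda<1$ implies exponential ergodicity. It gives Bérard's exponential coalescence in all dimensions, in continuous time and without positive rates, and it answers his coding question. It applies at arbitrarily low noise. For instance, it covers every positive-rate finite-range system with a stationary Bernoulli measure, as these are exponentially ergodic by Marcovici and Taati [10]. For finite range, even the rate $\Delta(L,t)\le CL^dt^{-\kappa}$ with $\kappa>d$ is enough for part 1.

Theorem B permits arbitrarily slow summable decay. It covers Potts interactions $J_{i-j}\mathbf 1\{\eta_i=\eta_j\}$ of arbitrary signs with $\sum_j|J_j|<2$, since then $c_j\le|J_j|/2$. This includes $|J_j|\asymp|j|^{-s}$ with $d<s\le2d$, where $\bar\lambda=\infty$. The usual bounding-chain argument works when $(q-1)\alpha<1$, so it handles two colours. The new content of Theorem B is the full range $\alpha<1$ for every $q$.

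We do not bound running times or coding radii. As in [1], simulation assumes that the local distributions involved can be evaluated and sampled exactly. Unlike Bérard's, our time blocks are not identically distributed.

## 2. Slabs and coupling from the past

We use coupling from the past [15] with an extra symbol $?$ for "unknown", as in [16]. For $x,x'\in(A\cup\{?\})^{\mathbb Z^d}$, write $x\preceq x'$ if $x'_j=x_j$ whenever $x_j\neq ?$. Let $\mathbf ?$ be the configuration that is unknown everywhere.

A *slab of duration $T$* is an i.i.d. field $W$ together with a measurable translation-equivariant map $(w,x)\mapsto\Psi(w,x)\in(A\cup\{?\})^{\mathbb Z^d}$ with three properties.

- **(S1)** If $\Psi(w,x)_0=a\in A$, there is $n$ such that $\Psi(w',x')_0=a$ whenever $w'=w$ and $x\preceq x'$ on $B_n$.
- **(S2)** For every $\eta\in\Omega$, $\Psi(W,\eta)$ has law $P_T(\eta,\cdot)$.
- **(S3)** There is a summable $g\ge0$ such that $\mathbb P(\Psi(W,x)_0=?)\le\sum_jg(j)\mathbf 1\{x_j=?\}$ for all $x$.

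Put $\operatorname{Lip}(\Psi)=\sum_jg(j)$ and $u(\Psi)=\mathbb P(\Psi(W,\mathbf ?)_0=?)$.

Given slabs $\Psi_1,\Psi_2,\dots$ with independent noises, let $Y^n=\Psi_1\circ\cdots\circ\Psi_n(\mathbf ?)$, and let $t_n$ be the sum of the first $n$ durations. The sequence is a *finitary CFTP* if almost surely $Y^n_0\ne?$ for some $n$. Its *coalescence time* $\tau$ is $t_n$ for the least such $n$. Blocks that grow into the past were used for Gibbs measures in [6].

**Lemma 1.** *We have*
$$\mathbb P(Y_0^n=?)\le\operatorname{Lip}(\Psi_1)\cdots\operatorname{Lip}(\Psi_{n-1})\,u(\Psi_n).\tag{2}$$
*Hence a finitary CFTP exists if there are slabs with arbitrarily small $u$. For any finitary CFTP, $Y=\lim_nY^n$ is a finitary factor of an i.i.d. field, its law is the unique invariant measure, and $\Delta(L,t)\le|B_L|\,\mathbb P(\tau>t)$.*

*Proof.* The input to each slab is stationary and independent of that slab's noise. By (S3), the slab multiplies the density of $?$ by at most its constant $\operatorname{Lip}$. This gives (2). If slabs with arbitrarily small $u$ exist, choose them successively to make (2) at most $1/n$.

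By (S1), slabs preserve $\preceq$, so $Y^n\preceq Y^{n+1}$. Also by (S1), a value $Y_0^n\in A$ is determined by the noise at finitely many sites. Thus $Y$ is a finitary factor.

If $\xi\sim\nu$ is independent of the noise, then $\Psi_1\circ\cdots\circ\Psi_n(\xi)\succeq Y^n$ has law $\nu P_{t_n}$. Taking $\nu$ invariant and letting $n\to\infty$ gives $Y\sim\nu$. Taking $\nu=P_{t-t_n}(\eta,\cdot)$ for $t_n\le t$ gives the bound on $\Delta$. ∎

To sample $Y$ on a finite set, inspect the first $n$ slabs in $B_n$, for $n=1,2,\dots$, until all the required colours are determined. Corollary C now follows from the two theorems, Lemma 1 and Theorem MS. For its last sentence, take $p$ to be the single-site specification. It is positive and continuous, and its dynamics preserves the Gibbs measure.

Notation introduced in Section 3 or Section 4 is local to that section.

## 3. Proof of Theorem A

The mixing hypotheses imply that $\mu$ is the unique invariant measure, so it is translation invariant.

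We use the graphical construction of [1]. Marks arrive at rate one at each site. Each carries an index $k\sim\lambda$ and a uniform variable used to sample from $p^{[k]}$. Its *range* is $R=\max(k,0)$.

A *backward path* moves down in time. At a mark of range $R$ at site $i$, it may stay put or jump to any site of $i+B_R$. The *cluster* $\mathcal C$ of $(0,T)$ is the set of sites visited by its backward paths down to time $0$. The marks and initial colours in $\mathcal C$ determine the colour at $(0,T)$. Comparison with a branching process gives
$$\mathbb E|\mathcal C|\le e^{mT},\qquad m=\mathbb E|B_R|<\infty.\tag{3}$$

### 3.1 How far paths travel

Let $e(\ell,T)$ be the probability that some backward path from $B_\ell\times[0,T]$ leaves $B_{2\ell}$ before reaching time $0$. This event depends only on the marks in $B_{2\ell}\times[0,T]$, and its probability increases with $T$. The next argument adapts Gouéré's renormalisation for Boolean percolation [12].

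**Lemma 2.** *Under $(K_\gamma)$ with $0\le\gamma<1$, there is an integer $K\ge2$ such that:*

*(a) for every $D$, $\liminf_n e(K^n,DnK^{\gamma n})=0$;*

*(b) if $\gamma>0$, then $e(K^n,t_0K^{\gamma n/2})\le K^{-\gamma n/2}$ for some $t_0>0$ and all $n$.*

*Proof.* Choose an integer $h$ such that $K=8(h+1)$ satisfies $K^\gamma\le h/2$. We claim that, for some $C_0\ge1$,
$$e(K\ell,hT)\le C_0\big(e(\ell,T)^2+T\ell^d\,\mathbb P(R>\ell)\big).\tag{4}$$
The second term bounds the probability that some mark in $B_{2K\ell}\times[0,hT]$ has range above $\ell$. Suppose there is no such mark, and consider an escaping path.

For $0\le k\le h+1$, let $(y_k,s_k)$ be its first point with $|y_k|>r_k:=K\ell+8k\ell$. Then $|y_k|\le r_k+\ell$. For $k\le h$, choose $x_k\in\ell\mathbb Z^d$ within distance $\ell$ of $y_k$. The sites of $x_k+B_{2\ell}$ have norms in $(r_k-3\ell,r_k+4\ell]$. These boxes are therefore disjoint, and the path leaves the $k$th one during $[s_{k+1},s_k]$.

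Almost surely, at most $h-1$ of these $h+1$ time intervals contain a multiple of $T$. So two translates of the event defining $e(\ell,T)$, by vectors of $\ell\mathbb Z^d\times T\mathbb Z$, occur in disjoint boxes. They are independent, and there are at most $h^2(4K+1)^{2d}$ possible pairs. This proves (4).

Put $a_n=K^{nd}\,\mathbb P(R>K^n)$. By $(K_\gamma)$, $\sum_nK^{\gamma n}a_n<\infty$.

(a) Fix $0<\varepsilon\le1/(2C_0)$, and choose $T_0>0$ with $e(1,T_0)\le\varepsilon$. Set
$$T_{n+1}=h\min\{T_n,\ \varepsilon/(2C_0a_n)\}.$$
By (4) and induction, $e(K^n,T_n)\le\varepsilon$. The numbers $b_n=K^{\gamma n}/T_n$ satisfy
$$b_{n+1}\le\tfrac12b_n+C_0\varepsilon^{-1}K^{\gamma n}a_n .$$
Hence $\sum b_n<\infty$, so $\liminf nb_n=0$. Thus $T_n\ge DnK^{\gamma n}$ infinitely often.

(b) Put $T_n=t_0K^{\gamma n/2}$ and $\varepsilon_n=K^{-\gamma n/2}/(2C_0K)$. Then $T_{n+1}\le hT_n$ and $C_0\varepsilon_n^2\le\varepsilon_{n+1}/2$. For small $t_0$ we also have $e(1,t_0)\le\varepsilon_0$ and $C_0T_na_n\le\varepsilon_{n+1}/2$ for all $n$. Induction using (4) gives $e(K^n,T_n)\le\varepsilon_n$. ∎

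### 3.2 A common component in two steps

The next lemma is a quantitative form of the classical passage from uniform ergodicity to Doeblin's condition. What matters is that its bound does not depend on the sizes of the state spaces.

**Lemma 3.** *Let $Q_1(\xi,y)$ and $Q_2(y,z)$ be finite nonnegative matrices, and let $\mu_1,\mu_2$ be probability vectors. Suppose that for all $\xi$ and $y'$,*
$$\sum_y(\mu_1(y)-Q_1(\xi,y))_+\le\varepsilon,\qquad\sum_z(\mu_2(z)-Q_2(y',z))_+\le\varepsilon .$$
*Then $\sum_z\min_\xi Q_1Q_2(\xi,z)\ge1-2\varepsilon$.*

*Proof.* Let $f(y,z)=\min\{Q_2(y,z),\mu_2(z)\}$. Since $0\le f(y,z)\le\mu_2(z)$,
$$Q_1Q_2(\xi,z)\ge\sum_yQ_1(\xi,y)f(y,z)\ge\sum_y\mu_1(y)f(y,z)-\varepsilon\mu_2(z).$$
The right side does not depend on $\xi$. Sum it over $z$, using $\sum_zf(y,z)\ge1-\varepsilon$. ∎

### 3.3 The slab

We partition space into cells and let the marks used in a cell depend on its initial colours.

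**Proposition 4.** *For integers $\ell\ge1$ and $M\ge6$, and any $T>0$, there is a slab of duration $2T$ with*
$$u\le\frac{12d}{M}+2M^de(\ell,T)+2\Delta(M\ell,T),\qquad\operatorname{Lip}\le|B_{2M\ell}|\,e^{2mT}.$$

*Proof.* Put $L=M\ell$ and $\varepsilon=M^de(\ell,T)+\Delta(L,T)$.

*One cell.* For $V\subset B_L$, put
$$V'=\{i:i+B_{3\ell}\subset V\},\qquad V''=\{i:i+B_{6\ell}\subset V\}.$$
Let $\omega$ be the marks in $V\times(0,2T]$. Define two events, both determined by $\omega$:

- $G_1$: all backward paths from $V'\times\{T\}$ stay in $V$ down to time $0$.
- $G_2$: all backward paths from $V''\times\{2T\}$ stay in $V'$ down to time $T$.

Since $M^d$ translates of $B_\ell$ cover $B_L$, each event fails with probability at most $M^de(\ell,T)$.

For $\xi\in A^V$, let $Q_1(\xi,y)$ be the probability that $G_1$ holds and the initial colours $\xi$ produce $y\in A^{V'}$ at time $T$. Define $Q_2(y,z)$, for $z\in A^{V''}$, in the same way using $G_2$. Each row of these matrices is a marginal of some $P_T(\eta,\cdot)$ with mass at most $M^de(\ell,T)$ removed. Lemma 3, applied with the marginals of $\mu$, shows that
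$$\nu(z)=\min_\xi Q_1Q_2(\xi,z)$$
has total mass at least $1-2\varepsilon$.

Let $E_{\xi,z}$ be the event that $G_1\cap G_2$ holds and $\xi$ produces $z$ on $V''$ at time $2T$. Then $\mathbb P(E_{\xi,z})=Q_1Q_2(\xi,z)\ge\nu(z)$.

Draw $Z_V$, equal to $z$ with probability $\nu(z)$ and to a failure symbol $\dagger$ otherwise. Then, for each $\xi$, draw a mark configuration $\omega_V^\xi$ as follows. If $Z_V=z$, use $\mathbb P(\cdot\mid E_{\xi,z})$. If $Z_V=\dagger$, use the normalisation of the nonnegative measure
$$\mathbb P-\sum_{z:\nu(z)>0}\nu(z)\,\mathbb P(\cdot\mid E_{\xi,z}).$$
Each $\omega_V^\xi$ has the original Poisson law. If $Z_V\ne\dagger$, every pair $(\xi,\omega_V^\xi)$ produces $Z_V$ on $V''$, whatever happens outside $V$.

*The partition.* We use the random partition of [13]. Give the sites i.i.d. uniform labels, and assign $i$ to the site with the smallest label in $i+B_L$. The sites assigned to $y$ form a *cell*, contained in $y+B_L$. If the smallest label in $B_{L+6\ell}$ lies in $B_{L-6\ell}$, then $B_{6\ell}$ lies in one cell. So the cell $V$ of the origin satisfies
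$$\mathbb P(0\notin V'')\le1-\frac{|B_{L-6\ell}|}{|B_{L+6\ell}|}\le\frac{12d}{M}.$$
Each site also carries, for every $V\subset B_L$, an independent copy of $(Z_V,(\omega_V^\xi)_\xi)$. Its cell uses the translated copy of the matching shape. These data and the labels form the i.i.d. field $W$.

*The map.* If $i$ has cell $V$, with $i\in V''$ and $Z_V\ne\dagger$, set $\Psi(W,x)_i=Z_V(i)$. Otherwise, place the marks $\omega_V^{x|_V}$ in every cell $V$ on which $x$ has no $?$. If the cluster of $(i,2T)$ is finite and stays in such cells, output the colour computed from it. If not, output $?$.

Property (S1) and the bound on $u$ follow directly. For fixed $\eta\in\Omega$, conditionally on the labels, the marks $\omega_V^{\eta|_V}$ together form the original Poisson process. The two rules for the output agree almost surely where both apply. This gives (S2).

For (S3), fix $\eta\in\Omega$ with $x\preceq\eta$, and let $\mathcal C$ be the cluster of $(0,2T)$ for the marks selected by $\eta$. Its law does not depend on $\eta$. If $x$ has no $?$ in $\mathcal C+B_{2L}$, the output at $0$ is a colour. So we may take $g(j)=\mathbb P(j\in\mathcal C+B_{2L})$, and (3) bounds its sum. ∎

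### 3.4 Conclusion

*Part 1.* Fix $M$, and take $\ell=K^n$ and $T=C(M\ell)^\gamma\log(M\ell)$. Then $T\le DnK^{\gamma n}$ for a constant $D$. Lemma 2(a) and Proposition 4 give $\liminf_nu\le12d/M$. Since $M$ is arbitrary, Lemma 1 applies.

*Part 2.* Exponential tails for $\tau$ imply exponential ergodicity by Lemma 1. For the converse, take
$$\ell=K^n,\qquad M=\lceil6K^{\gamma n/(4d)}\rceil,\qquad T=Dn,$$
with $D$ a large integer. By Lemma 2(b) and exponential ergodicity, for all large $n$ the resulting slab has $u\le e^{-c_*n}$ and $\operatorname{Lip}\le e^{C_*n}$, with positive constants $c_*,C_*$.

Let $\Psi_k$ be this slab for $n=b^k$, where $b$ is a large integer. By (2),
$$\mathbb P(Y_0^k=?)\le\exp(2C_*b^{k-1}-c_*b^k)\le\exp(-c_*b^k/2).$$
Also $t_{k+1}\le4Db^{k+1}$. So for $t_k\le t<t_{k+1}$ we have $\mathbb P(\tau>t)\le\exp(-c_*t/(8Db))$.

*PCA.* For a PCA of range $r$, place marks at all integer times, apply them simultaneously, and round $T$ up to an integer. Then (3) holds with $m=|B_r|$. In place of Lemma 2, use $e(\ell,T)=0$ whenever $rT\le\ell$. The rest of the proof is unchanged. ∎

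## 4. Proof of Theorem B

Here a large cell can be influenced by its exterior at many places, so the construction above does not apply. Instead we couple every trajectory to one reference trajectory, and we count the ways in which any of them can disagree with it.

### 4.1 The slab

Let $p_*>0$ be a lower bound for the nonzero values of $p$, and put $b_j=c_j/p_*$. Fix $z>1$ with $\alpha z<1$, so that $z^{-1}-1+\alpha(z-1)<0$. We can then fix $\theta>0$ and an integer $r$ such that $\beta=\sum_{|j|>r}b_j$ satisfies $\alpha+\beta<1$ and
$$\theta+(z^{-1}-1)+\alpha(ze^\theta-1)+\beta(qze^\theta-1)\le0.\tag{5}$$
Next take a small $\sigma\in(0,1-\beta)$, an integer $R>r$ with $\sum_{|j|>R}b_j\le\sigma$, and finally a large integer $T$.

Marks arrive at rate one on $\mathbb Z^d\times(0,T]$. Each carries three independent uniform variables and an independent type. It is a *source* with probability $\sigma$, an *arrow $j$* with probability $b_j$ for $r<|j|\le R$, and *plain* otherwise. The *target* of an arrow $j$ at $(i,t)$ is the site $i+j$ just before time $t$.

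Let $p_R$ be $p$ with all colours outside $B_R$ replaced by a fixed colour. The *reference process* $Z$ starts from a constant configuration and updates at every mark according to $p_R$, using the first uniform variable. It has finite range, so on a finite set of sites it is almost surely determined by the marks at finitely many sites.

Another trajectory $X$ is updated as follows. All configurations are viewed from the site of the mark, just before its time.

1. Let $\pi=p_R(\cdot\mid X\text{ on }B_r,\ Z\text{ elsewhere})$. Using the second uniform variable, draw a *proposal* with law $\pi$, maximally coupled to the new colour of $Z$. The two coincide if $X=Z$ on $B_r$. In general, by (1), they differ with probability at most $\sum_{|j|\le r}c_j\mathbf 1\{X_j\ne Z_j\}$.
2. Call the mark *free* if it is a source, or an arrow $j$ with $X_j\ne Z_j$. This has probability $s=\sigma+\sum_{r<|j|\le R}b_j\mathbf 1\{X_j\ne Z_j\}$.
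3. If the mark is not free, $X$ takes the proposal. If it is free, sample from $(p(\cdot|X)-(1-s)\pi)/s$, by applying its inverse distribution function to the third uniform variable.

By (1), $|p(a|X)-\pi(a)|\le p_*s$. Since $\pi(a)$ is zero or at least $p_*$, we get $p(a|X)\ge(1-s)\pi(a)$. So step 3 is well defined, and the new colour has law $p(\cdot|X)$.

For finite $\Lambda$, a *$\Lambda$-solution from $x$* is a trajectory that is arbitrary outside $\Lambda$, and inside $\Lambda$ starts from colours extending $x$ and obeys these rules. Set $\Psi(W,x)_i=a$ if there is a finite $\Lambda\ni i$ for which $Z$ is finitely determined on $\Lambda+B_R$ and all $\Lambda$-solutions have $X_T(i)=a$. Otherwise output $?$. Enlarging $\Lambda$ only removes solutions, so this is well defined and satisfies (S1).

To prove (S3), let $U_t$ be the set of sites where the $\Lambda$-solutions do not all agree at time $t$. Consider a mark at $(i,t)$ with $i\in\Lambda$ and $U_{t-}\cap(i+B_R)=\emptyset$. All solutions then share $\pi$, $s$, the proposal, and whether the mark is free. Each of the $q-1$ thresholds in step 3 ranges over an interval of length at most $s^{-1}\sum_jc_j\mathbf 1\{i+j\in U_{t-}\}$, and the thresholds are used with probability $s$.

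Put $\kappa_j=\mathbf 1\{|j|\le R\}+qc_j$ and $\chi(i)=\mathbf 1\{x_i=?\text{ or }i\notin\Lambda\}$. It follows that
$$\mathbb P(i\in U_t)\le\chi(i)+\int_0^t\sum_j\kappa_j\,\mathbb P(i+j\in U_{t'})\,dt'.$$
Iteration gives $\mathbb P(0\in U_T)\le\sum_jg(j)\chi(j)$, where $g=\sum_nT^n\kappa^{*n}/n!$ is summable. Letting $\Lambda\uparrow\mathbb Z^d$ proves (S3).

For $x=\eta\in\Omega$, the solution frozen at $\eta$ outside $\Lambda$ is the finite-volume dynamics. By (S3), its time-$T$ state converges almost surely to $\Psi(W,\eta)$. This proves (S2).

By Lemma 1, it remains to make $u(\Psi)$ small.

### 4.2 Runs

Fix $t_0\in[0,T)$, a finite set $I\subset\mathbb Z^d\times\{t_0\}$, and a finite set $J$ of sources after time $t_0$. The points of $I\cup J$ are *seeds*. A *run* is a trajectory on $[t_0,T]$ in which each site is *active* or *inactive*, subject to these rules.

- Inactive sites have the colour of $Z$. Initially exactly the sites of $I$ are active, with arbitrary colours.
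- At a mark in $J$, or an arrow with an active target, the site becomes active and receives an arbitrary colour.
- At every other mark, the site takes the proposal computed from the run. It is then active exactly when this colour differs from that of $Z$.

The marks at a site cut its time line into *segments*. Give each active segment that does not start at a seed a *parent*. If it starts at an arrow with an active target, the parent is the target segment. Otherwise the parent is any segment within distance $r$ that is active just before the mark. The active segments then split into *families*, one for each seed.

The *footprint* of a family is the set of $(y,k)\in\mathbb Z^{d}\times\mathbb Z$ such that the closure of the family meets $(y+B_r)\times[k,k+1]$. Two families *touch* if their footprints intersect.

A run with $I\ne\emptyset$ is *anchored* if, for every choice of parents, each family is joined by a chain of touching families to one whose seed is in $I$. For $I=\emptyset$ we instead require that $J\ne\emptyset$ and that each family is so joined to one whose footprint contains $(0,T)$.

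**Lemma 5.** *There are $C_1,\sigma_0>0$, independent of $\sigma$, $R$ and $T$, such that the following hold for $\sigma\le\sigma_0$.*

*(a) With probability at least $1-(e^{C_1\sigma}-1)$, there is no anchored run with $t_0=0$ and $I=\emptyset$.*

*(b) For fixed $t_0$, $I\ne\emptyset$ and $\ell>0$, the probability that some anchored run from $I$ has total active length at least $\ell$ is at most $C_1^{|I|}e^{-\theta\ell/2}$.*

*In both statements $J$ ranges over all finite sets of sources.*

*Proof.* **Step 1: fixed seeds.** By a union bound and the Mecke formula for Poisson processes, it suffices to treat a deterministic set $J$ of $n$ added sources, and then apply $\sum_n\frac{\sigma^n}{n!}\int dJ$.

For fixed seeds, choose all the arbitrary colours uniformly at random. Given the marks, a particular run with $N$ arrows to active targets is obtained with probability $q^{-|I|-|J|-N}$. So the probability that some run has a given property is at most
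$$\mathbb E\big[q^{|I|+|J|+N}\,\mathbf 1\{\text{the random run has the property}\}\big].\tag{6}$$

**Step 2: independent pointers.** In the random run, choose each short-range parent among the active offsets $j\in B_r$ with probability proportional to $c_j$. Put $m_j=c_j$ for $|j|\le r$ and $m_j=b_j$ for $r<|j|\le R$. Then $\sum_jm_j<1$. Given the past, a mark outside $J$ creates an active segment with parent at offset $j$ with some probability $m_j'\le m_j$.

Give such a mark the *pointer* $j$ when this happens. If it creates no active segment, give it pointer $j$ with probability $(m_j-m'_j)/(1-\sum_km'_k)$, and no pointer otherwise. The conditional probability of pointer $j$ is then always $m_j$. So the marks outside $J$, with their pointers, form an independently marked Poisson process.

Let $F_v$ be the set of segments whose chain of pointers leads back to the seed $v$, where chains stop at seeds. These sets are disjoint, and $F_v$ contains the family of $v$. Let $S_v$ be its total length, $N_v$ its number of pointers with $|j|>r$, and $\Gamma_v$ its footprint. Put
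$$\rho_v=q^{1+N_v}e^{\theta S_v/2}.$$
If the run has active length at least $\ell$, the weight in (6) is at most $e^{-\theta\ell/2}\prod_v\rho_v$.

Let $F_v^*$ be the same object grown with no other seeds and no time limit. Using the same marks, $F_v\subset F_v^*$ as subsets of space-time.

**Step 3: negative dependence.** If each $\phi_v\ge0$ is an increasing function of $(S_v,N_v,\Gamma_v)$, then
$$\mathbb E\prod_v\phi_v(F_v)\le\prod_v\mathbb E\,\phi_v(F_v^*).\tag{7}$$
To see this, assume by truncation that the $\phi_v$ are bounded. Each $F_v$ evolves autonomously and monotonically. After a mark at $i$, the site $i$ belongs to $F_v$ exactly when the pointer leads into $F_v$. Apart from this, sites are removed at the other seeds, which are deterministic.

Let $M_v(t)$ be the conditional expectation of $\phi_v(F_v)$ given the mark positions and pointers up to time $t$. This is a bounded martingale of finite variation that jumps only at marks. It can jump up only if the pointer leads into $F_v$. It can jump down only if the mark lies on $F_v$ and its pointer does not lead into $F_v$.

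By disjointness, at each mark at most one $M_v$ jumps up and at most one jumps down. All covariation terms in the product rule for $\prod_vM_v$ are therefore nonpositive. So this product is a supermartingale, which proves (7).

**Step 4: one seed.** For $F_v^*$, let $n_t$ be the number of occupied sites at time $t$. Let $H_t$, $S_t$ and $N_t$ be the number of segments, the total length and the number of long pointers up to that time. Consider
$$z^{n_t}q^{N_t}e^{\theta(S_t+H_t)}.$$
Segments end at total rate $n_t$, each giving a factor $z^{-1}$. Short pointers create segments at rate at most $\alpha n_t$, each giving a factor $ze^\theta$. Long pointers create them at rate at most $\beta n_t$, each giving a factor $qze^\theta$. One mark may both end and create a segment, but $ab-1\le(a-1)+(b-1)$ when $a\ge1\ge b$.

By (5), the process is a nonnegative supermartingale. Hence the final values satisfy
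$$\mathbb E\big[q^{N}e^{\theta(S+H)}\big]\le ze^\theta.$$
Also $1\le|\Gamma|\le2|B_r|(S+H)$. With $\delta_0=\theta/(8|B_r|)$, we obtain
$$\mathbb E\big[\rho\,|\Gamma|\,e^{\delta_0|\Gamma|}\big]\le C_1:=qze^\theta/\delta_0.\tag{8}$$
Put $\sigma_0=\delta_0/C_1$ and $\delta=C_1\sigma\le\delta_0$.

**Step 5: summing over seeds.** We use a tree bound of Kotecký–Preiss type [14]. For finite $G\subset\mathbb Z^{d+1}$, let
$$f(G)=\sum_{n\ge0}\frac{\sigma^n}{n!}\int\sum_{\mathfrak t}\mathbb E\Big[\prod_{k=1}^n\rho_k\prod_{\{k,l\}\in\mathfrak t}|\Gamma_k\cap\Gamma_l|\Big]\,dv_1\cdots dv_n .$$
Here $v_k\in\mathbb Z^d\times\mathbb R$, the pairs $(\rho_k,\Gamma_k)$ come from independent copies of $F^*_{v_k}$, $\Gamma_0=G$, and $\mathfrak t$ ranges over the trees on $\{0,\dots,n\}$.

Let $f_h$ be the part of this sum from trees of height at most $h$ when rooted at $0$. Then $f_0=1$, and decomposing at the root gives
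$$f_{h+1}(G)=\exp\Big(\sigma\sum_{y\in G}\int\mathbb E\big[\rho\,\mathbf 1\{y\in\Gamma\}f_h(\Gamma)\big]\,dv\Big).$$
By invariance under $\mathbb Z^{d+1}$ and (8),
$$\int\mathbb E\big[\rho\,\mathbf 1\{y\in\Gamma\}e^{\delta|\Gamma|}\big]dv=\int_{\{0\}\times[0,1)}\mathbb E\big[\rho\,|\Gamma|e^{\delta|\Gamma|}\big]dv\le C_1 .$$
Induction on $h$ therefore gives $f(G)\le e^{\delta|G|}$.

In case (b), the indicator of being anchored is at most
$$\sum_{\mathfrak f}\ \prod_{\{v,v'\}\in\mathfrak f}\ \sum_y\mathbf 1\{y\in\Gamma_v\}\mathbf 1\{y\in\Gamma_{v'}\},$$
where $\mathfrak f$ ranges over the forests on $I\cup J$ with exactly one point of $I$ in each component. Multiply by $\prod_v\rho_v$ and expand. Every term has the form in (7), so we may replace the $F_v$ by independent copies of the $F_v^*$. The sum over $J$ and $\mathfrak f$ then factorises over the roots, and the probability in (b) is at most
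$$e^{-\theta\ell/2}\prod_{v\in I}\mathbb E[\rho_vf(\Gamma_v)]\le C_1^{|I|}e^{-\theta\ell/2}.$$
In case (a), use the single root $G=\{(0,T)\}$ and omit the term $n=0$. The same calculation bounds the probability of an anchored run by $f(G)-1\le e^\delta-1$. ∎

### 4.3 Every disagreement gives an anchored run

The *inputs* of a segment starting at a mark $(i,t)$ are the segments at the sites of $i+B_R$ just before time $t$. Let $\mathcal A$ be the smallest set of segments that contains the one through $(0,T)$ and is closed under taking inputs.

The expected number of backward chains of $n$ marks from the origin, with steps in $B_R$, is at most $(|B_R|T)^n/n!$. So $\mathcal A$ is finite almost surely. Taking $n=3|B_R|T$ shows that, with probability tending to one as $T\to\infty$, its sites lie in the box $B=B_{3R|B_R|T}$.

Suppose $\Psi(W,\mathbf ?)_0=?$. Take a finite $\Lambda$ containing the sites of $\mathcal A$. Some $\Lambda$-solution $X$ has $X_T(0)\ne Z_T(0)$.

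Proceeding in time order, call a segment of $\mathcal A$ *bad* if $X\ne Z$ on it, or if it starts at a source, or if it starts at an arrow with a bad target. Two bad segments are *close* if their sites are within distance $2r$ and their closed time intervals meet. Link two bad segments if they are close, or if one starts at an arrow targeting the other. Let $\mathcal D$ be the connected component of the segment through $(0,T)$.

**Lemma 6.** *Let $t_0\in[0,T)$ not be the time of a mark. Let $I$ be the slice of $\mathcal D$ at time $t_0$, and let $J$ be the sources after $t_0$ at which segments of $\mathcal D$ start. There is an anchored run with these seeds in which all of $\mathcal D$ after time $t_0$ is active.*

*Proof.* We construct a run whose active set within $\mathcal A$ is exactly $\mathcal D$ and whose colours on $\mathcal D$ are those of $X$. Choices outside $\mathcal A$ are irrelevant, because $\mathcal A$ is closed under inputs. The property can be arranged at time $t_0$. We proceed through the marks of $\mathcal A$ in time order.

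Let the segment $e$ start at the mark $(i,t)$. Let $E$ be the set of bad segments among $e$ and its inputs in $i+B_r$. These are pairwise close, so either $E\subset\mathcal D$ or $E\cap\mathcal D=\emptyset$.

First suppose the mark is a source or an arrow with a bad target. Then $e$ is bad.

- If $e\in\mathcal D$, the mark lies in $J$ or its target lies in $\mathcal D$. The run activates $e$ and can copy $X$.
- If $e\notin\mathcal D$, neither holds, and $E\cap\mathcal D=\emptyset$. The run takes its proposal, which equals the colour of $Z$, so $e$ is inactive.

At any other mark, both $X$ and the run take their proposals.

- If $E\subset\mathcal D$, they agree on $i+B_r$ and get the same proposal. Then $e$ is active exactly when it lies in $\mathcal D$.
- If $E\cap\mathcal D=\emptyset$, the run gets the colour of $Z$, and $e\notin\mathcal D$.

This completes the construction. Segments joined by an arrow after $t_0$ belong to the same family. Segments that are close at a time after $t_0$ belong to equal or touching families.

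Linked segments always have intersecting closed time intervals. If $I=\emptyset$, it follows that all of $\mathcal D$ lies after $t_0$. Then $J\neq\emptyset$, since a run without seeds is never active, and connectedness of $\mathcal D$ shows that the run is anchored.

If $I\ne\emptyset$, follow a path in $\mathcal D$ from any seed of $J$ towards $I$. The first segment on it that does not start after $t_0$ contains a point of $I$. So again the run is anchored. ∎

### 4.4 Conclusion

If $\mathcal D$ does not reach time $0$, apply Lemma 6 with $t_0=0$. By Lemma 5(a), the probability that such an $X$ exists is at most $e^{C_1\sigma}-1$.

Suppose instead that $\mathcal D$ reaches time $0$ and that its sites lie in $B$. Let $n(t)$ be the size of its slice at time $t$, and let $S(t)=\int_t^Tn(t')\,dt'$. By connectedness, $n(t)\ge1$ for almost every $t$. Hence
$$\int_0^{T-1}\frac{n(t)}{S(t)}\,dt=\log\frac{S(0)}{S(T-1)}\le\log(T|B|)=O(\log T).$$
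So for large $T$, the times $t_0$ with $S(t_0)\ge\sqrt T\,n(t_0)$ form a set of measure at least one. For almost every such time, Lemma 6 gives a nonempty $I\subset B\times\{t_0\}$ and an anchored run from $I$ of active length at least $\sqrt T\,|I|$.

Sum Lemma 5(b) over $I$ and integrate over $t_0$. The probability of this case is at most
$$T\sum_{k\ge1}\Big(C_1|B|\,e^{-\theta\sqrt T/2}\Big)^k .$$
For fixed $\sigma$ and $R$ we have $|B|=O(T^d)$, so this tends to zero as $T\to\infty$. We conclude that
$$\limsup_{T\to\infty}u(\Psi)\le e^{C_1\sigma}-1.$$
Since $C_1$ does not depend on $\sigma$ or $R$, there are slabs with arbitrarily small $u$. Lemma 1 completes the proof of Theorem B. ∎

## References

1. A. Galves, N. L. Garcia, E. Löcherbach, *Perfect simulation and finitary coding for multicolor systems with interactions of infinite range*, arXiv:0809.3494.
2. A. Galves, E. Löcherbach, E. Orlandi, *Perfect simulation of infinite range Gibbs measures and coupling with their finite range approximations*, J. Stat. Phys. 138 (2010).
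3. A. Galves, N. L. Garcia, E. Löcherbach, E. Orlandi, *Kalikow-type decomposition for multicolor infinite range particle systems*, Ann. Appl. Probab. 23 (2013).
4. J. van den Berg, J. E. Steif, *On the existence and nonexistence of finitary codings for a class of random fields*, Ann. Probab. 27 (1999).
5. M. Harel, Y. Spinka, *Finitary codings for the random-cluster model and other infinite-range monotone models*, Electron. J. Probab. 27 (2022).
6. Y. Spinka, *Finitary codings for spatial mixing Markov random fields*, Ann. Probab. 48 (2020).
7. T. Meyerovitch, Y. Spinka, *Entropy-efficient finitary codings*, arXiv:2201.06542.
8. J. Bérard, *Coupling from the past for exponentially ergodic one-dimensional probabilistic cellular automata*, arXiv:2106.07219.
9. C. Faipeur, *Factor of i.i.d. with polynomial tails for the long-range Ising model*, arXiv:2609.18758.
10. I. Marcovici, S. Taati, *Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful*, arXiv:2605.16904.
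11. T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
12. J.-B. Gouéré, *Subcritical regimes in the Poisson Boolean model of continuum percolation*, Ann. Probab. 36 (2008).
13. G. Calinescu, H. Karloff, Y. Rabani, *Approximation algorithms for the 0-extension problem*, SIAM J. Comput. 34 (2005).
14. R. Kotecký, D. Preiss, *Cluster expansion for abstract polymer models*, Comm. Math. Phys. 103 (1986).
15. J. G. Propp, D. B. Wilson, *Exact sampling with coupled Markov chains and applications to statistical mechanics*, Random Structures Algorithms 9 (1996).
16. A. Bušić, J. Mairesse, I. Marcovici, *Probabilistic cellular automata, invariant measures, and perfect sampling*, Adv. Appl. Probab. 45 (2013).
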